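\documentclass{amsart}
\usepackage{amssymb,enumitem}
\title{The classifying ring of formal $A$-modules for an arbitrary ring $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Fsum}{\sideset{}{^F}\sum}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{conventions}[prop]{Conventions}

\begin{document}
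\begin{abstract}
We study the classifying ring $L^A$ of one-dimensional formal $A$-modules with no restriction on the commutative ring $A$. We give generators and relations for $L^A$ at each prime, and we identify $L^A$ modulo nilpotents with an explicit subring of a polynomial ring. For Noetherian $A$, the finer structure is governed by the local rings of $A$ with finite residue field. Salch's description of $L^A$ as a symmetric algebra holds exactly when these are regular of dimension at most one. The natural map from $L^A$ to a polynomial algebra is injective exactly when they are regular of dimension at most two, and in dimension two we compute $L^A$ locally as a complete intersection. We also determine the Noetherian rings for which formal module buds extend, and all rings for which formal modules lift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and review of known facts}

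\subsection{Introduction}

Fix a commutative ring $A$. A \emph{formal $A$-module} over an $A$-algebra $R$ consists of a formal group law $F$ over $R$ and a ring homomorphism $\rho\colon A\to\End(F)$ for which $\rho(a)$ has linear term $aX$. Such objects are basic to the work of Lubin and Tate \cite{LT} and of Drinfeld \cite{Dr}, and Ravenel \cite{Ra84} applied them to stable homotopy theory. They are classified by a graded $A$-algebra $L^A$, and the structure of this algebra is our subject. Two properties that $A$ may or may not have are tied to that structure.
\begin{description}
\item[Extension] For each $n$, every formal $A$-module $n$-bud is the truncation of a formal $A$-module. An $n$-bud is given by the same data and axioms as a formal module, read modulo terms of degree $>n$.
\item[Lifting] For each surjection $R\to R'$ of $A$-algebras, every formal $A$-module over $R'$ comes from one over $R$.
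\end{description}

For $n>1$, put $\nu(n)=p$ if $n$ is a power of the prime $p$, and $\nu(n)=1$ if $n$ is not a prime power. Let $I_n=I_n^A$ be the ideal of $A$ generated by $\nu(n)$ and the elements $a^n-a$. The earlier calculations of $L^A$ are the following.
\begin{enumerate}
\item $L^A$ is a polynomial $A$-algebra when $A=\Z$ (Lazard \cite{La}), when $A$ is the ring of integers of a local field (Drinfeld \cite{Dr}), and when $A$ is a discrete valuation ring or a number ring of class number one (Hazewinkel \cite{Ha}).
\item Salch \cite[Corollary 2.3.2 and Theorem 2.3.3]{Sa1} proved that, if $A$ is torsion-free and every $I_n$ is projective (for instance, if $A$ is torsion-free and hereditary), then
\begin{equation}\label{salch}
L^A\cong\bigotimes_{n>1}\Sym_A(I_n)\cong\bigotimes_{n>1}\Rees_A(I_n),
\end{equation}
with $I_n$ in degree $2n-2$. He deduced that such rings have the extension and lifting properties.
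\end{enumerate}
As far as we know, Salch's theorem is the most general calculation to date, and the case of a general ring is recorded as open in \cite{Sa1}. The theorem does not apply to $\Z[t]$, to nonmaximal orders, or to $\Z[G]$ for a nontrivial finite abelian group $G$.

To state our results we need one more definition. Let $e(X)=X+\sum_{n>1}x_{n-1}X^n$, with indeterminate coefficients. The series
\begin{equation}\label{hur}
e\bigl(e^{-1}(X)+e^{-1}(Y)\bigr),\qquad e\bigl(a\,e^{-1}(X)\bigr)\quad(a\in A)
\end{equation}
form a formal $A$-module. It is classified by a graded homomorphism
\[ h=h^A\colon L^A\to A[x_1,x_2,\dots], \]
natural in $A$, which we call the \emph{Hurewicz map}. We prove the following.
\begin{itemize}[leftmargin=*]
\item For \emph{every} ring $A$, the kernel of $h$ consists of nilpotent elements (Theorem \ref{nil}). Thus $L^A$ modulo its nilradical is the $A_{\rm red}$-subalgebra of $A_{\rm red}[x_1,x_2,\dots]$ generated by the coefficients of \eqref{hur}.
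\item For \emph{every} ring $A$ and every prime $p$, Theorem \ref{presentation} gives generators and relations for $L^A\otimes\Z_{(p)}$.
\item The torsion-freeness hypothesis in Salch's theorem can be dropped, and the remaining hypothesis, projectivity of the $I_n$, is equivalent to the lifting property (Theorem \ref{projective}).
\item Let $A$ be Noetherian. Then each of the two descriptions of $L^A$ in \eqref{salch} is equivalent to the extension property, to the lifting property, and to the condition that \emph{$A_\m$ is regular of dimension at most one whenever $A/\m$ is finite} (Theorem \ref{dim one}).
\item Let $A$ be Noetherian. Then $h$ is injective if and only if \emph{$A_\m$ is regular of dimension at most two whenever $A/\m$ is finite} (Theorem \ref{dim two global}). In that case $L^A$ is exactly the $A$-algebra generated by the coefficients of \eqref{hur}. In every other case $L^A$ has nonzero nilpotent elements of positive degree.
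\item If $A$ is a complete regular local ring of dimension two with residue field $\Fq$, then $L^A$ is a polynomial algebra over a complete intersection with two generators and one relation in each degree $2(q^n-1)$, $n\geq1$ (Theorem \ref{dim two}).
\end{itemize}
For example, $L^{\Z[t]}$, which classifies formal group laws with one endomorphism, is an integral domain but not a symmetric algebra. The ring $L^{\Z[s,t]}$, which classifies formal group laws with two commuting endomorphisms, is not reduced.

Section \ref{general} contains the results valid for all rings. The presentation obtained there exhibits $\Spec L^A$ locally as a scheme of commuting tuples. In section \ref{computations} we study these tuples. For pairs, a dimension count shows that the commutation relations form a regular sequence. For triples, the first few relations produce a $6\times6$ determinant which is nonzero but is annihilated by a nonzero element of $A$.

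\begin{conventions}\label{conv}\leavevmode
\begin{itemize}
\item Rings other than endomorphism rings are commutative. Formal group laws are commutative and one-dimensional. We write $\Fsum$ for a sum formed with the law $F$, and $\Ga$ for the formal module $X+Y$ with $\rho(a)=aX$.
\item As in \cite{Sa1}, a coefficient of a monomial of total degree $n$ in the universal formal module has degree $2n-2$ in $L^A$. We write $\overline{L}^A_{2n-2}$ for the $A$-module of indecomposables of that degree.
\item $L^A$ is presented by these coefficients and homogeneous relations. The generators and relations of degree $\leq2n-2$ present the classifying ring $L^A_{\leq n}$ of $n$-buds. So $L^A_{\leq n}\to L^A$ is bijective in degrees $\leq 2n-2$.
\item If $F$ is a formal $A$-module and $f$ is a series invertible under composition, $f_*F$ is the formal $A$-module for which $f\colon F\to f_*F$ is an isomorphism, and $f^*F=(f^{-1})_*F$. Thus \eqref{hur} is $e_*\Ga$.
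\item $S^2M$ is the symmetric square of a module $M$, and $\Rees_A(I)=\bigoplus_{k\geq0}I^k$.
\end{itemize}
\end{conventions}

\subsection{Review of known facts}

Put $C_n(X,Y)=((X+Y)^n-X^n-Y^n)/\nu(n)$.

\begin{prop}\label{drinfeld}{\bf (Drinfeld \cite[Proposition 1.1]{Dr}.)}
Modulo decomposables, the degree $n$ terms of the universal $F$ and $\rho(a)$ have the form $d\,C_n(X,Y)$ and $\gamma_aX^n$. The $A$-module $\overline{L}^A_{2n-2}$ is generated by $d$ and the $\gamma_a$, with defining relations
\begin{equation}\label{drel}
(a^n-a)d=\nu(n)\gamma_a,\quad \gamma_{a+b}=\gamma_a+\gamma_b+C_n(a,b)d,\quad \gamma_{ab}=a\gamma_b+b^n\gamma_a .
\end{equation}
\end{prop}
For elements $d,\gamma_a$ of an $A$-algebra, the relations \eqref{drel} say precisely that $X+Y+dC_n(X,Y)$ and the series $aX+\gamma_aX^n$ form an $n$-bud.

Modulo decomposables we have $e^{-1}(X)=X-\sum x_{n-1}X^n$. Hence $h$ induces on indecomposables the map
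\[ \sigma\colon\overline{L}^A_{2n-2}\to A,\qquad \sigma(d)=\nu(n),\quad\sigma(\gamma_a)=a^n-a, \]
followed by multiplication by $x_{n-1}$. This $\sigma$ is the \emph{fundamental functional} of \cite{Sa1}. Its image is $I_n$.

\begin{prop}\label{localization}{\bf (Hazewinkel; see \cite[Theorem 1.2.3]{Sa1}.)}
For a multiplicative subset $S\subseteq A$, the map $L^A[S^{-1}]\to L^{A[S^{-1}]}$ is an isomorphism.
\end{prop}

\begin{prop}\label{functional equation}{\bf (Hazewinkel \cite[\S21.5]{Ha}.)}
Let $O$ be either $\Z_{(p)}$, with $q=p$, or the ring $W(\Fq)$ of Witt vectors, with $q$ a power of $p$. Let $V=O[u_1,u_2,\dots]$, with $u_n$ in degree $2(q^n-1)$. Define $m_n\in V[1/p]$ by $m_0=1$ and $pm_n=\sum_{i<n}m_iu_{n-i}^{q^i}$, and put $\ell(X)=\sum_nm_nX^{q^n}$. Then the formal $O$-module $\ell^*\Ga$ has all its coefficients in $V$.
\end{prop}

Finally, a nonzero endomorphism of a formal group law over a field of characteristic $p$ has the form $f_0(X^{p^r})$ with $f_0'(0)\neq0$; see \cite[\S18.3]{Ha}. The integer $r$ is its \emph{height}. In characteristic zero a nonzero endomorphism has nonzero linear term, and we give it height $0$.

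\section{The structure of $L^A$ for arbitrary $A$}\label{general}

\subsection{Indecomposables, and the projective case}

The next result is \cite[Theorem 2.3.1]{Sa1} when $A$ has no $\nu(n)$-torsion. The proof there goes through Hochschild homology.

\begin{prop}\label{indec}
For every ring $A$ and every $n>1$, the map $\sigma\colon\overline{L}^A_{2n-2}\to I_n$ is an isomorphism.
\end{prop}
\begin{proof}
First let $P=\Z[t_i:i\in\Lambda]$ be a polynomial ring. By \eqref{drel}, $\overline{L}^P_{2n-2}$ is generated by $d$ and the $\gamma_{t_i}$. Any two of these generators $y,y'$ satisfy $\sigma(y)y'=\sigma(y')y$, by the first relation and by the third applied to $ab=ba$. Their images are $\nu(n)$ and the $t_i^n-t_i$. Either $\nu(n)=1$, or $\nu(n)$ followed by finitely many of the $t_i^n-t_i$ is always a regular sequence. In both cases all relations among the images are generated by Koszul relations, so $\sigma$ is injective.

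In general write $A=P/J$ and $I=I_n^P$. A formal $A$-module is a formal $P$-module with $\rho(J)=0$. So $L^A$ is the quotient of $L^P$ by all coefficients of the series $\rho(j)$, $j\in J$, and
\[ \overline{L}^A_{2n-2}\cong I/J',\qquad J'=JI+(j^n-j:j\in J)\subseteq I\cap J. \]
We check that $J'=I\cap J$ after localizing at a prime $\mathfrak{p}$ of $P$. If $\mathfrak p$ fails to contain $I$ or fails to contain $J$, then $JI=I\cap J$ locally. If $J\subseteq\mathfrak{p}$, then each $j^{n-1}-1$ is a local unit, so $J'\supseteq J$ locally. Hence $\overline{L}^A_{2n-2}\cong I/(I\cap J)=I_n^A$.
\end{proof}

\begin{lemma}\label{In local}
Let $\m$ be a maximal ideal of $A$. If $A/\m=\Fq$ and $n$ is a power of $q$, then $I_nA_\m=\m A_\m$. In all other cases $I_nA_\m=A_\m$.
\end{lemma}
\begin{proof}
We have $I_n\subseteq\m$ exactly when $n$ is a power of the characteristic of $A/\m$ and $a^n=a$ holds identically in $A/\m$. This is the stated condition. For $a\in\m$, the element $a^n-a$ is a unit multiple of $a$ in $A_\m$.
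\end{proof}

The proof of \eqref{salch} below follows \cite{Sa1}, with $h$ taking the place of rationalization.

\begin{theorem}\label{projective}
A ring $A$ has the lifting property if and only if $I_n$ is projective for all $n>1$. When this holds, $h$ is injective and there are isomorphisms \eqref{salch} of graded $A$-algebras.
\end{theorem}
\begin{proof}
Suppose the $I_n$ are projective, and put $S=\Sym_A(\bigoplus_nI_n)$. Let $s\colon S\to A[x_1,x_2,\dots]$ send $a\in I_n$ to $ax_{n-1}$. Each multihomogeneous component of $S$ is a quotient of some $I_{n_1}\otimes\dots\otimes I_{n_k}$, and this module injects into $A$ by flatness. So $s$ is injective, and $\Sym_A(I_n)=\Rees_A(I_n)$.

By Proposition \ref{indec} and projectivity, we can choose sections $I_n\to L^A_{2n-2}$. They define a surjection $i\colon S\to L^A$. Let $0\neq f\in S$, and let $f_k$ be its nonzero component in the lowest symmetric power. Then $h(i(f))\equiv s(f_k)\not\equiv0$ modulo $(x_1,x_2,\dots)^{k+1}$. So $h\circ i$ is injective. Therefore $i$ is bijective and $h$ is injective. The lifting property holds because $L^A$ is the symmetric algebra of a projective module.

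Conversely, assume the lifting property. Choose a surjection $P\to L^A$ from a polynomial $A$-algebra, sending the variables into the ideal $L_+$ of elements of positive degree. Let $\mathfrak{n}\subseteq P$ be the ideal of the variables; it is the preimage of $L_+$. Lifting the universal formal module gives a section $L^A\to P$, which carries $L_+$ into $\mathfrak{n}$. So $L_+/L_+^2\cong\bigoplus_nI_n$ is a retract of the free module $\mathfrak{n}/\mathfrak{n}^2$.
\end{proof}

\begin{lemma}\label{sym extends}
If $L^A\cong\Sym_A(M)$ as graded $A$-algebras, for some positively graded module $M$, then $A$ has the extension property.
\end{lemma}
\begin{proof}
Let $M'$ be the part of $M$ in degrees $\leq2n-2$. By Conventions \ref{conv}, $M'$ lifts to $L^A_{\leq n}$, and the resulting map $\Sym_A(M')\to L^A_{\leq n}$ is onto. Its composite with $L^A_{\leq n}\to L^A$ is a split injection of algebras. Hence $L^A_{\leq n}\to L^A$ has an algebra retraction.
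\end{proof}

\subsection{Calculation of $L^A$ modulo nilpotents}

\begin{theorem}\label{nil}
For every ring $A$, each element of $\ker h$ is nilpotent. Consequently the kernel of $L^A\to A_{\rm red}[x_1,x_2,\dots]$ is the nilradical of $L^A$.
\end{theorem}
\begin{proof}
Let $\theta\in\ker h$. We must show that every homomorphism from $L^A$ to a field $K$ kills $\theta$. Such a homomorphism classifies a formal $A$-module $(F,\rho)$ over $K$. Height is additive under composition, and $\hgt F(f,g)\geq\min(\hgt f,\hgt g)$. So $B=\rho(A)$ is an integral domain, and height extends to a $\Z$-valued valuation on its fraction field. The valuation ring $D\supseteq B$ is a field or a discrete valuation ring.

We claim that $B\to\End(F)$ extends to $D$. Let $g/f\in D$, with $f,g\in B$ and $f\neq0$, and let $N$ be the order of vanishing of $f$. Then $f=f_0(X^N)$ and $g=g_0(X^N)$ with $f_0$ invertible. The series $k=g_0\circ f_0^{-1}$ satisfies $k\circ f=g$. Substitution of $f$ is injective on power series, so $k$ is the only such series. Substituting $f(X),f(Y)$ for $X,Y$ shows that $k$ is an endomorphism of $F$. It commutes with each $b\in B$, since $kbf=gb=bkf$. If $k'f'=g'$ is a second such equation, then in $\End(F)$ we have
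\[ (k+k')ff'=gf'+g'f,\qquad kk'ff'=gg', \]
and $gf'=g'f$ implies $k=k'$. So $g/f\mapsto k$ is a well-defined ring homomorphism, as claimed.

Taking linear terms makes $K$ a $D$-algebra and $F$ a formal $D$-module. Thus $L^A\to K$ factors through $L^D$. Every ideal of $D$ is free, so $h^D$ is injective by Theorem \ref{projective}. By naturality of $h$, the image of $\theta$ in $L^D$ is zero.

For the last assertion, an element of that kernel has nilpotent image under $h$, so one of its powers lies in $\ker h$.
\end{proof}

\subsection{Generators and relations}\label{typical section}

In this subsection $O$, $q$, $V$ and $\ell$ are as in Proposition \ref{functional equation}, and $A$ is an $O$-algebra. By Proposition \ref{localization}, the case $O=\Z_{(p)}$ describes $L^A\otimes\Z_{(p)}$ for all rings. The techniques are the classical ones of typical coordinates: compare \cite{Ar}, \cite[\S21.5]{Ha}, \cite{Ra84}, and the formula for isomorphisms in \cite[Appendix A2.2]{Ra86}. We include the proofs, since we need endomorphisms which are not invertible, over rings with torsion.

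\begin{definition}
A formal $O$-module $F$ over $R$ is \emph{typical} if it is induced from $\ell^*\Ga$ by an $O$-algebra map $V\to R$. A formal $A$-module is typical if its underlying formal $O$-module is. Given a typical $F$ and a sequence $c=(c_0,c_1,\dots)$ in $R$, we write $\langle c\rangle=\Fsum_nc_nX^{q^n}$, and we call such series typical.
\end{definition}

Every $f\in XR[[X]]$ is uniquely of the form $\Fsum_{k\geq1}a_kX^k$. Suppose that $R$ is $p$-torsion-free and that the logarithm $\log_F$ involves only the monomials $X^{q^n}$. Then
\begin{equation}\label{log test}
f\text{ has the form }\langle c\rangle\iff\log_F(f)\text{ involves only the monomials }X^{q^n}.
\end{equation}
Indeed, if $k$ is the least integer that is not a power of $q$ and has $a_k\neq0$, then $a_k$ is the coefficient of $X^k$ in $\log_F(f)$.

By \eqref{log test}, applied over $V$, the endomorphism $[\lambda]=\rho(\lambda)$ of a typical formal $O$-module is typical for each $\lambda\in O$. Write $[p]=\langle v\rangle$. Then $v_0=p$, and
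\begin{equation}\label{araki}
pm_n=\sum_{i=0}^nm_iv_{n-i}^{q^i}.
\end{equation}
Hence $v_n\equiv(1-p^{q^n-1})u_n$ modulo decomposables, and $V=O[v_1,v_2,\dots]$. These are Araki's generators. Typical formal $O$-modules over $R$ therefore correspond bijectively to sequences $v_1,v_2,\dots$ in $R$. Moreover, over a $p$-torsion-free ring, a formal $O$-module whose logarithm involves only the $X^{q^n}$ is typical: its $p$-series has the form $\langle v\rangle$ by \eqref{log test}, and \eqref{araki} recovers the logarithm from $v$.

\begin{lemma}\label{sums}
Let $T_\alpha$ be indeterminates and let $e_\alpha\geq0$ be integers, each value occurring finitely often. Over $V[T_\alpha]$ we have $\Fsum_\alpha T_\alpha X^{q^{e_\alpha}}=\langle s\rangle$, where $s_n-\sum_{e_\alpha=n}T_\alpha$ is an $O$-linear combination of monomials $v^\beta\prod_\alpha T_\alpha^{k_\alpha}$ satisfying
\[ \sum k_\alpha\geq2,\qquad\sum k_\alpha q^{e_\alpha}=q^n,\qquad\deg v^\beta=2\Bigl(\sum k_\alpha-1\Bigr). \]
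In particular, only those $T_\alpha$ with $e_\alpha<n$ occur in these monomials.
\end{lemma}
\begin{proof}
The sum is typical by \eqref{log test}. Applying $\ell$ gives the recursion
\[ \sum_{i=0}^nm_is_{n-i}^{q^i}=\sum_{e_\alpha\leq n}m_{n-e_\alpha}T_\alpha^{q^{n-e_\alpha}}. \]
This determines the part of $s_n$ that is linear in the $T_\alpha$. By induction, $s_n$ has weight $q^n$ if $T_\alpha$ has weight $q^{e_\alpha}$ and $V$ has weight $0$. Likewise $s_n$ has degree $-2$ if each $T_\alpha$ has degree $-2$ and $V$ has its usual grading.
\end{proof}

By Lemma \ref{sums} we may define operations on sequences by
\[ \langle c\oplus c'\rangle=F(\langle c\rangle,\langle c'\rangle),\qquad
\langle c*c'\rangle=\Fsum_{i,j}c_i(c_j')^{q^i}X^{q^{i+j}}=\Fsum_j\langle c\rangle(c'_jX^{q^j}). \]
The last expression shows that $*$ is additive in its first argument, and that $\langle c*c'\rangle=\langle c\rangle\circ\langle c'\rangle$ whenever $\langle c\rangle$ is an endomorphism. The components are polynomials over $O$ in $v,c,c'$, computed by the recursion above. For example, $(c*c')_0=c_0c'_0$, $(c*c')_1=c_0c_1'+c_1(c_0')^q$, and
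\[ (c*c')_2=c_0c_2'+c_1(c_1')^q+c_2(c_0')^{q^2}-\frac{v_1}{1-p^{q-1}}\,C_q\bigl(c_0c_1',\,c_1(c_0')^q\bigr). \]
If $c_i$ and $c_i'$ have degree $2(q^i-1)$ for all $i$, then $(c\oplus c')_n$ and $(c*c')_n$ have degree $2(q^n-1)$.

Call a series $\phi=X+\sum_{n>1}y_nX^n$ \emph{sparse} if $y_n=0$ whenever $n$ is a power of $q$. The notation $R[y]$ will mean the polynomial $R$-algebra on the remaining $y_n$, with $y_n$ in degree $2n-2$.

\begin{lemma}\label{splitting}
Every formal $O$-module over an $O$-algebra is $\phi_*F$ for a unique sparse $\phi$ and a unique typical $F$.
\end{lemma}
\begin{proof}
We must show that the map $L^O\to V[y]$ classifying $\phi_*F$ is bijective. Consider it on indecomposables of degree $2n-2$. If $n$ is not a power of $q$, it is $\sigma$ times $y_n$, and $I_n^O=O$. If $n=q^k$, it sends $\gamma_p$ to $v_k$. So the map is onto. By Theorem \ref{projective}, its source and target are both polynomial over $O$ on one generator in each positive even degree. So it is bijective.
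\end{proof}

Let $V^A$ be the classifying ring of typical formal $A$-modules. Regard the $m_n$ as indeterminates. The formal $A$-module $\ell^*\Ga$ over $A[m_1,m_2,\dots]$ is typical, since it is so over $O[m_1,m_2,\dots]$. Let $h_V\colon V^A\to A[m_1,m_2,\dots]$ classify it. The substitution $e=\phi\circ\ell^{-1}$ identifies $A[x_1,x_2,\dots]$ with $A[m_1,m_2,\dots][y]$, as one sees on indecomposables. Lemma \ref{splitting} now gives
\begin{equation}\label{L and V}
L^A\cong V^A[y],\qquad h=h_V[y].
\end{equation}

\begin{lemma}\label{endo}
Let $F$ be a typical formal $O$-module over $R$. A series $f\in XR[[X]]$ is an endomorphism of the formal $O$-module $F$ if and only if $f=\langle c\rangle$ for a sequence $c$ with $v*c=c*v$.
\end{lemma}
\begin{proof}
Each condition is the vanishing of certain elements of $R$, so we may assume that $R$ is local. Neither condition changes when $f$ is replaced by $F(f,X)$. For the second condition, this holds because $X$ and $[-1]$ are typical, $v*c$ and $c*v$ are additive in $c$, and both equal $v$ when $\langle c\rangle=X$. One of $f'(0)$ and $f'(0)+1$ is a unit, so we may assume that $f$ is invertible.

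Suppose $f=\langle c\rangle$. Then $F'=f^*F$ is typical, because in the universal case, over $V[c_0^{\pm1},c_1,\dots]$, its logarithm is $c_0^{-1}\ell(f)$. Let $v'$ be its sequence of parameters. Since $f\colon F'\to F$ is a homomorphism,
\[ \langle v*c\rangle=[p]_F\circ f=f\circ[p]_{F'}=\Fsum_jf(v_j'X^{q^j})=\langle c*v'\rangle. \]
Now $(c*v')_n$ is $c_0v'_n$ plus terms involving only those $v_j'$ with $j<n$. So $v*c=c*v$ if and only if $v'=v$, that is, if and only if $f$ is an endomorphism.

It remains to show that an invertible endomorphism $f$ is typical. Solving degree by degree, we find a sparse $\phi$ such that $f\circ\phi$ is a typical series $\langle c\rangle$. Then $F=\phi_*(\langle c\rangle^*F)$, and $\langle c\rangle^*F$ is typical by the preceding paragraph. Uniqueness in Lemma \ref{splitting} gives $\phi=X$.
\end{proof}

Given $g\in O[t_i:i\in\Lambda]$ and sequences $c^{(i)}$, define a sequence $g(c)$ as follows. Write $g$ as a sum of terms $\lambda t_{i_1}\cdots t_{i_k}$, with some fixed order and bracketing. Then replace $\lambda$ by the sequence of $[\lambda]$, $t_i$ by $c^{(i)}$, sums by $\oplus$, and products by $*$.

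\begin{theorem}\label{presentation}
Let $A=O[t_i:i\in\Lambda]/(g_j:j\in\Gamma)$. Then $L^A\cong V^A[y]$, and $V^A$ is the $A$-algebra with generators $v_n$ and $c^{(i)}_n$ of degree $2(q^n-1)$, for $n\geq1$ and $i\in\Lambda$, subject to the componentwise relations
\[ v*c^{(i)}=c^{(i)}*v,\qquad c^{(i)}*c^{(k)}=c^{(k)}*c^{(i)},\qquad g_j(c)=0. \]
Here $v_0=p$ and $c_0^{(i)}=t_i$. The zeroth components of the relations hold automatically, and the $n$th components have degree $2(q^n-1)$.
\end{theorem}
\begin{proof}
A typical formal $A$-module over an $A$-algebra is a typical formal $O$-module together with commuting endomorphisms $f_i$ such that $f_i'(0)=t_i$ and $g_j(f)=0$. By Lemma \ref{endo}, the first family of relations says exactly that the $f_i=\langle c^{(i)}\rangle$ are endomorphisms, and all endomorphisms arise in this way. For endomorphisms, $\oplus$ and $*$ are the ring operations of $\End(F)$. So the other two families express the remaining conditions.
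\end{proof}

For $a\in A$, write $\rho(a)=\langle c(a)\rangle$ in the universal typical formal $A$-module. The identity $\ell\circ\rho(a)=a\ell$ for $\ell^*\Ga$ gives
\begin{equation}\label{hV}
h_V(c_n(a))=(a-a^{q^n})m_n-\sum_{0<i<n}m_i\,h_V(c_{n-i}(a))^{q^i}\qquad(n\geq1).
\end{equation}
By \eqref{L and V} and Proposition \ref{indec}, $h_V$ identifies the indecomposables of $V^A$ with $\bigoplus_{n\geq1}I_{q^n}m_n$.

\begin{corollary}\label{low degrees}
The module $V^A_{2q-2}$ is isomorphic to $I_q$. The multiplication $S^2(V^A_{2q-2})\to V^A_{4q-4}$ is bijective, and in degree $4q-4$ the map $h_V$ is the multiplication $S^2I_q\to A$, times $m_1^2$.
\end{corollary}
\begin{proof}
Since $4q-4<2(q^2-1)$, the only generators and relations in Theorem \ref{presentation} that matter have degree $2q-2$. Those relations are linear in those generators.
\end{proof}

\section{Computations of $L^A$ for Noetherian rings}\label{computations}

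We first reduce to complete local rings. A completion theorem of this kind appears in \cite{Sa2}.

\begin{lemma}\label{completion}
Let $A$ be Noetherian, and let $\widehat A$ be its completion at a maximal ideal $\m$. Then $\widehat A\otimes_AL^A\to L^{\widehat A}$ is an isomorphism, and it identifies $\widehat A\otimes h^A$ with $h^{\widehat A}$.
\end{lemma}
\begin{proof}
By Proposition \ref{indec}, both sides are finitely generated $\widehat A$-modules in each degree. So it suffices to compare them modulo $\m^k$ for each $k$. That is, we must show that a formal $A$-module over an $A/\m^k$-algebra is a formal $\widehat A$-module in a unique way. For $a\in\m^k$ the series $\rho(a)$ has no linear term. Hence $\rho(\m^{kj})\equiv0$ modulo $X^{2^j}$, and the same holds for any action of $\widehat A$. Since $A/\m^{kj}=\widehat A/\m^{kj}\widehat A$, the action extends uniquely by continuity. The last statement is naturality of $h$.
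\end{proof}

In the next two subsections $(A,\m)$ is a complete Noetherian local ring with residue field $\Fq$. It is an algebra over $O=W(\Fq)$, and we use subsection \ref{typical section} with this $O$. By Lemma \ref{In local}, $I_{q^n}=\m$ for all $n\geq1$.

\subsection{Regular rings of dimension two}

Suppose $A$ is regular of dimension two, with $\m=(s,t)$. Put $a=c(s)$ and $b=c(t)$, so that $a_0=s$ and $b_0=t$. By \eqref{hV}, the elements $a_n,b_n$ with $n\geq1$ span the indecomposables, so they generate $V^A$. For each $k\geq1$, choose a homogeneous polynomial in $a_1,b_1,\dots,a_k,b_k$ which represents $v_k$. If $s=p$ we can take $a_k$, and if $p=0$ in $A$ we can take $0$.

Now regard the $a_n,b_n$ with $n\geq1$ as indeterminates. Substituting the chosen polynomials for the $v_k$, define
\[ R_n=(a*b)_n-(b*a)_n\in A[a_1,b_1,\dots,a_n,b_n]. \]

\begin{theorem}\label{dim two}
Let $A$ be a complete regular local ring of dimension two with residue field $\Fq$. Then $R_1,R_2,\dots$ is a regular sequence,
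\[ L^A\cong\frac{A[a_1,b_1,a_2,b_2,\dots]}{(R_1,R_2,\dots)}[y], \]
and $h$ is injective.
\end{theorem}
\begin{proof}
Put $P_N=A[a_1,b_1,\dots,a_N,b_N]$ and $B_N=P_N/(R_1,\dots,R_N)$. Since $\rho(s)$ and $\rho(t)$ commute, there are maps $B_N\to V^A$, and their colimit is onto. It suffices to prove that each composite
\[ \psi\colon B_N\to A[m_1,\dots,m_N] \]
with $h_V$ is injective. For then $V^A$ is the colimit of the $B_N$, and $h_V$ is injective. Moreover each $B_N$ is then a domain, so the $R_n$ form a regular sequence by \eqref{Rn} below.

\emph{Step 1: away from $\m$.} Apply Lemma \ref{sums} with $T_{ik}=a_ib_k^{q^i}$ and $e_{ik}=i+k$. Among the nonlinear monomials in $(a*b)_n$, the only one that can involve $v_n$ is $v_nT_{00}^{q^n}$. Since $T_{00}=st$, it cancels against the corresponding monomial in $(b*a)_n$. Hence
\begin{equation}\label{Rn}
R_n\in(s-s^{q^n})b_n-(t-t^{q^n})a_n+P_{n-1}.
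\end{equation}
The element $s-s^{q^n}$ is a unit multiple of $s$. So $a_1,\dots,a_N,R_1,\dots,R_N$ are polynomial coordinates on $P_N[1/s]$, and $B_N[1/s]=A[1/s][a_1,\dots,a_N]$. By \eqref{hV}, $\psi[1/s]$ is bijective. The same holds with $t$ in place of $s$.

\emph{Step 2: over $\m$.} Let $\mathfrak P$ be a prime of $P_N$ containing $\m$ and $R_1,\dots,R_N$. We claim that its residue field $K$ has transcendence degree at most $N+1$ over $\Fq$. This is clear if all $a_j,b_j$ vanish in $K$. Otherwise let $r\geq1$ be least with $(a_r,b_r)\neq(0,0)$ in $K$. By symmetry we may assume $a_r\neq0$.

Let $r\leq j\leq N-r$, and consider the equation $R_{r+j}=0$ in $K$. The terms $a_ib_k^{q^i}$ and $b_ia_k^{q^i}$ vanish unless $i,k\geq r$. A nonvanishing nonlinear monomial from Lemma \ref{sums} therefore involves only terms with $2r\leq i+k<r+j$, and so with $i,k<j$. It has at most $q^{j-r}$ such factors, so it involves only those $v_l$ with $l\leq j-r$. Thus no nonlinear monomial involves $b_j$ or a later $b_l$. The remaining terms are
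\[ \sum_{\substack{i+k=r+j\\ i,k\geq r}}\bigl(a_ib_k^{q^i}-b_ia_k^{q^i}\bigr), \]
and the equation takes the form
\[ a_rb_j^{q^r}-a_r^{q^j}b_j\in\Fq[a_1,\dots,a_N,b_1,\dots,b_{j-1}]. \]
Hence $K$ is algebraic over the field generated by $a_r,\dots,a_N$ and the $b_j$ with $j>N-r$. These are $(N-r+1)+r$ elements, which proves the claim. It follows that $\mathfrak P$ has height at least $2+2N-(N+1)=N+1$.

\emph{Step 3: conclusion.} By Krull's height theorem and Step 2, no minimal prime of $(R_1,\dots,R_N)$ contains $\m$. By Step 1, this ideal then has height $N$. The ring $P_N$ is Cohen--Macaulay, so the ideal has no embedded primes \cite[Theorem 17.6]{Mat}. Thus no associated prime of $B_N$ contains $\m$. By Step 1, each element of $\ker\psi$ is killed by a power of $\m$. Hence $\ker\psi=0$.
\end{proof}

\subsection{Singular rings, and regular rings of higher dimension}

The obstruction in the singular case is the kernel of $S^2\m\to\m^2$. Such kernels are classical in commutative algebra. Salch \cite{Sa2} met the kernel of $S^2I_2\to I_2^2$ in the cohomology of the stack of $2$-buds.

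\begin{prop}\label{singular}
Suppose $A$ is not regular. Then $S^2\m\to\m^2$ is not injective, and $h$ has nonzero kernel in degree $4q-4$.
\end{prop}
\begin{proof}
By Cohen's theorem, $A=P/J$ with $(P,\mathfrak n)$ regular local and $0\neq J\subseteq\mathfrak n^2$. Multiplication factors as
\[ S^2(\mathfrak n/J)\twoheadrightarrow\mathfrak n^2/\mathfrak nJ\twoheadrightarrow\mathfrak n^2/J. \]
The second map has kernel $J/\mathfrak nJ$, which is nonzero by Nakayama's lemma. Now apply Corollary \ref{low degrees} and \eqref{L and V}.
\end{proof}

For regular rings that obstruction vanishes, and a different one appears in dimension three.

\begin{theorem}\label{dim three}
Suppose $A$ is regular of dimension at least three. Then $V^A$ contains a nonzero element annihilated by a nonzero element of $A$. Consequently $h$ is not injective.
\end{theorem}
\begin{proof}
Choose regular parameters $t_1,\dots,t_\delta$ for $A$, with $t_1=p$ if $p\notin\m^2$.

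\emph{Step 1: construction of the element.} Consider the vectors
\[ \bv c_n=\bigl(c_n(t_1),c_n(t_2),c_n(t_3)\bigr)\in(V^A)^3,\qquad\bv w=\bv c_2,\qquad\bv z=\bv c_3. \]
Write $\bv u^{[k]}$ for the entrywise $k$th power of a vector $\bv u$, and $\times$ for the cross product. Let $\mathfrak a\subseteq V^A$ be the ideal generated by the six entries of $\bv c_0$ and $\bv c_1$.

For $i+j\leq3$ and $\alpha,\beta\leq3$, the term $c_i(t_\alpha)c_j(t_\beta)^{q^i}$ lies in $\mathfrak a$. So for $n\leq4$, the nonlinear monomials of Lemma \ref{sums} in $(c(t_\alpha)*c(t_\beta))_n$ lie in $\mathfrak a^2$. Since the $\rho(t_\alpha)$ commute, we obtain
\[ \sum_{i+j=n}\bv c_i\times\bv c_j^{[q^i]}\equiv0\pmod{\mathfrak a^2}\qquad(n\leq4). \]
Discarding further terms that lie in $\mathfrak a^2$, the cases $n=2,3,4$ become
\begin{align}
\bv c_0\times\bv w&\equiv0,\label{r2}\\
\bv c_0\times\bv z+\bv c_1\times\bv w^{[q]}&\equiv0,\label{r3}\\
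\bv c_0\times\bv c_4+\bv c_1\times\bv z^{[q]}+\bv w\times\bv w^{[q^2]}&\equiv0.\label{r4}
\end{align}
Let $\bv e_1,\bv e_2,\bv e_3$ be the standard basis. Take the scalar product of \eqref{r2} with $\bv e_2$ and $\bv e_3$, of \eqref{r3} with $\bv w^{[q]}$, $\bv e_1$ and $\bv e_2$, and of \eqref{r4} with $\bv w$. The last product eliminates the term $\bv w\times\bv w^{[q^2]}$. We get $M_0\xi\equiv0$ modulo $\mathfrak a^2$, where $\xi$ is the column of entries of $\bv c_0$ and $\bv c_1$, and $M_0$ is the $6\times6$ matrix
\[ M_0=\begin{pmatrix}
\bv w\times\bv e_2&0\\
\bv w\times\bv e_3&0\\
\bv z\times\bv w^{[q]}&0\\
\bv z\times\bv e_1&\bv w^{[q]}\times\bv e_1\\
\bv z\times\bv e_2&\bv w^{[q]}\times\bv e_2\\
\bv c_4\times\bv w&\bv z^{[q]}\times\bv w
\end{pmatrix}. \]
Each element of $\mathfrak a^2$ is a combination of the entries of $\xi$ with coefficients in $\mathfrak a$. So there is a matrix $M\equiv M_0$ modulo $\mathfrak a$ with $M\xi=0$. Put $\Theta=\det M$. Then $\Theta\xi=0$, and in particular $t_1\Theta=0$.

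The matrix $M_0$ is block triangular. Using the identity $(\bv a\times\bv b)\times(\bv a\times\bv c)=\det(\bv a,\bv b,\bv c)\,\bv a$ on each diagonal block, we find
\begin{equation}\label{theta}
\Theta\equiv-w_1w_3^q\,\det(\bv w,\bv w^{[q]},\bv z)\,\det(\bv w,\bv w^{[q]},\bv z^{[q]})\pmod{\mathfrak a}.
\end{equation}

\emph{Step 2: the element is nonzero.} Make
\[ R=\Fq[W_1,W_2,W_3,Z_1,Z_2,Z_3]\big/\bigl(W_i^{q^2},Z_i^{q^2}:1\leq i\leq3\bigr) \]
an $A$-algebra through $A/\m$. Define sequences $\kappa^{(i)}=(0,0,W_i,Z_i,0,0,\dots)$ for $i\leq3$, and $\kappa^{(i)}=0$ for $3<i\leq\delta$. Let $F$ be the typical formal $O$-module over $R$ with $v=\kappa^{(1)}$ if $p\notin\m^2$, and with $v=0$ if $p\in\m^2$.

All products $\kappa^{(i)}_k(\kappa^{(j)}_l)^{q^k}$ vanish, because the first factor is zero unless $k\geq2$. Hence $\kappa^{(i)}*\kappa^{(j)}=0$ and $v*\kappa^{(i)}=\kappa^{(i)}*v=0$. By Lemma \ref{endo}, the $f_i=\langle\kappa^{(i)}\rangle$ are endomorphisms, and $f_if_j=0$ for all $i,j$. The $O$-algebra map $O[T_1,\dots,T_\delta]\to\End(F)$ with $T_i\mapsto f_i$ thus kills all $T_iT_j$. It also kills $p-T_1$ in the first case, and $p$ in the second. In either case the quotient of $O[T_1,\dots,T_\delta]$ by these elements has length $\delta+1$, so $T_i\mapsto t_i$ identifies it with $A/\m^2$.

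So $F$ is a typical formal $A$-module. Its classifying map $V^A\to R$ kills $\mathfrak a$ and sends $w_i,z_i$ to $W_i,Z_i$. By \eqref{theta}, the coefficient of $Z_1Z_3^q$ in the image of $\Theta$ is
\[ -W_1W_3^q\,(W_2W_3^q-W_3W_2^q)(W_1W_2^q-W_2W_1^q). \]
Here the monomial $(W_1W_2W_3)^{q+1}$ has coefficient $-1$. It is nonzero in $R$, because $q+1<q^2$ for every $q\geq2$. Hence $\Theta\neq0$.

Finally, $t_1h_V(\Theta)=0$ in the domain $A[m_1,m_2,\dots]$. So $h_V(\Theta)=0$.
\end{proof}

\subsection{Global consequences}

\begin{theorem}\label{dim two global}
For a Noetherian ring $A$, the following are equivalent.
\begin{enumerate}
\item $A_\m$ is regular of dimension at most two for every maximal ideal $\m$ with finite residue field.
\item $h$ is injective. That is, it identifies $L^A$ with the $A$-subalgebra of $A[x_1,x_2,\dots]$ generated by the coefficients of \eqref{hur}.
\end{enumerate}
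If $A$ is reduced, these conditions hold if and only if $L^A$ is reduced, and if and only if $L^A$ embeds in some polynomial $A$-algebra. If $A$ is a domain, they hold if and only if $L^A$ is a domain.
\end{theorem}
\begin{proof}
By Lemma \ref{completion} and faithful flatness of $A_\m\to\widehat A$, the map $h^A$ is injective if and only if $h^{\widehat A}$ is injective for the completion at each maximal ideal. Completion preserves dimension, and it preserves and reflects regularity. If the residue field is infinite, or if $\widehat A$ is regular of dimension at most one, then each $I_n^{\widehat A}$ is free by Lemma \ref{In local}. So $h^{\widehat A}$ is injective by Theorem \ref{projective}. In the remaining cases the residue field is finite. The map is then injective for regular rings of dimension two by Theorem \ref{dim two}, and not injective otherwise, by Proposition \ref{singular} and Theorem \ref{dim three}. This proves the equivalence of (1) and (2).

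If (2) fails, then $L^A$ has nonzero nilpotent elements by Theorem \ref{nil}. The final assertions follow.
\end{proof}

\begin{theorem}\label{dim one}
For a Noetherian ring $A$, the following are equivalent.
\begin{enumerate}
\item $A_\m$ is a field or a discrete valuation ring for every maximal ideal $\m$ with finite residue field.
\item $A$ has the lifting property.
\item $L^A\cong\bigotimes_{n>1}\Rees_A(I_n)$ as graded $A$-algebras.
\item $L^A\cong\bigotimes_{n>1}\Sym_A(I_n)$ as graded $A$-algebras.
\item $L^A$ is the symmetric algebra of some positively graded $A$-module.
\item $A$ has the extension property.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{In local}, (1) says that every $I_n$ is locally free. So Theorem \ref{projective} shows that (1) and (2) are equivalent and imply (3). Clearly (4) implies (5), and (5) implies (6) by Lemma \ref{sym extends}. Two implications remain.
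\begin{description}[leftmargin=*]
\item[(3) implies (4)] Let $A/\m=\Fq$, and let $(\widehat A,\widehat\m)$ be the completion. Rees algebras commute with flat base change, so (3) holds for $\widehat A$. Let $Q$ be the quotient of $L^{\widehat A}$ by the ideal generated by its homogeneous elements of degree strictly between $0$ and $2q-2$. By \eqref{L and V} and Corollary \ref{low degrees}, the multiplication $S^2(Q_{2q-2})\to Q_{4q-4}$ is injective. By (3), $Q_{2q-2}\cong\widehat\m$ and this multiplication factors through $S^2\widehat\m\to\widehat\m^2$. So $\widehat A$ is regular, by Proposition \ref{singular}.

By Lemma \ref{In local}, each localization of $I_n$ at a maximal ideal is now the unit ideal or is generated by a regular sequence. For such ideals the symmetric and Rees algebras agree \cite{Mi}. Hence $\Sym_A(I_n)=\Rees_A(I_n)$.

\item[(6) implies (1)] Suppose (1) fails at $\m$, with $A/\m=\Fq$ of characteristic $p$. Let $K$ be an algebraic closure of $\Fq$, and let $\lambda\colon\m\to\m/\m^2\to K$ be $A$-linear. The elements $d=\lambda(p)$ and $\gamma_a=\lambda(a^q-a)$ satisfy \eqref{drel} for $n=q$. So they define a $q$-bud over $K$, in which $\rho(a)=-\lambda(a)X^q$ for $a\in\m$. We choose $\lambda$ so that this bud does not extend.

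If $\dim_{\Fq}\m/\m^2\geq2$, choose $s,t\in\m$ and $\lambda$ with $\lambda(s)=-1$ and $\lambda(t)=-\zeta$, where $\zeta\in K\setminus\Fq$. In any extension of the bud, $\rho(s)\circ\rho(t)$ and $\rho(t)\circ\rho(s)$ would have leading terms $\zeta^qX^{q^2}$ and $\zeta X^{q^2}$. This is impossible.

Otherwise $\m A_\m$ is generated by an element $s\in\m$ which is nonzero and nilpotent in $A_\m$. So $us^k=0$ for some $u\notin\m$ and some $k$. Choose $\lambda$ with $\lambda(s)\neq0$. In any extension of the bud, $\rho(us^k)$ would be a composite of nonzero series over a field, hence nonzero. This is also impossible.\qedhere
\end{description}
\end{proof}

\subsection{Examples}

\begin{example}
Let $A=\Z[t]$. Then $L^A$ is a domain by Theorem \ref{dim two global}, and
\[ L^A\otimes\Z_{(p)}\cong\frac{\Z_{(p)}[t][v_1,c_1,v_2,c_2,\dots]}{\bigl((v*c)_n-(c*v)_n:n\geq1\bigr)}[y],\qquad v_0=p,\quad c_0=t. \]
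By Theorem \ref{dim one} it is not a symmetric algebra. Concretely, let $\zeta\in\mathbb F_4\setminus\mathbb F_2$. The $2$-bud over $\mathbb F_4$ with $F=X+Y+XY$ and $\rho(t)=\zeta X^2$ does not extend.
\end{example}

\begin{example}
Let $A=\Fq[t_1,\dots,t_k]$ and $O=W(\Fq)$. The relation $p=0$ forces $v=0$. So Theorem \ref{presentation} says that $V^A$ is generated by the $c_n^{(\alpha)}$, with $c_0^{(\alpha)}=t_\alpha$, subject to
\[ \sum_{i+j=n}c_i^{(\alpha)}\bigl(c_j^{(\beta)}\bigr)^{q^i}=\sum_{i+j=n}c_i^{(\beta)}\bigl(c_j^{(\alpha)}\bigr)^{q^i}. \]
Thus $\Spec V^A$ is the scheme of commuting $k$-tuples of $\Fq$-linear power series. It is irreducible for all $k$, by Theorem \ref{nil}. It is reduced if and only if $k\leq2$, by Theorem \ref{dim two global}.
\end{example}

\begin{example}
If $A$ is an order in a number field, then $L^A$ is reduced if and only if $A$ is the maximal order. If $G$ is a nontrivial finite abelian group, then $\Z[G]$ is singular at a maximal ideal over each prime dividing $|G|$, so $L^{\Z[G]}$ is not reduced. For $G$ cyclic of order $k$ with generator $t$, the ring $L^{\Z[G]}\otimes\Z_{(p)}$ is a polynomial algebra over the quotient of $\Z_{(p)}[G][v_1,c_1,v_2,c_2,\dots]$ by the relations
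\[ v*c=c*v,\qquad\underbrace{c*\dots*c}_{k}=(1,0,0,\dots), \]
where $v_0=p$ and $c_0=t$. This holds also at the primes dividing $k$, which are inverted in \cite{Sa1}.
\end{example}

\begin{remark}
We have not found generators for $\ker h$ in the cases where it is nonzero. There our description of $L^A$ consists of the presentation in Theorem \ref{presentation} and the identification of the reduced quotient in Theorem \ref{nil}. We also do not characterize the non-Noetherian rings that have the extension property, or for which $h$ is injective.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ar} S. Araki, \emph{Typical formal groups in complex cobordism and $K$-theory}, Lectures in Mathematics 6, Kyoto University, Kinokuniya, 1973.
\bibitem{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. (N.S.) \textbf{94(136)} (1974), 594--627.
\bibitem{Ha} M. Hazewinkel, \emph{Formal groups and applications}, Pure and Applied Mathematics 78, Academic Press, 1978.
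\bibitem{La} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.
\bibitem{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. (2) \textbf{81} (1965), 380--387.
\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.
\bibitem{Mi} A. Micali, \emph{Sur les alg\`ebres universelles}, Ann. Inst. Fourier \textbf{14} (1964), no.~2, 33--87.
\bibitem{Ra84} D. C. Ravenel, \emph{Formal $A$-modules and the Adams--Novikov spectral sequence}, J. Pure Appl. Algebra \textbf{32} (1984), 327--345.
\bibitem{Ra86} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Pure and Applied Mathematics 121, Academic Press, 1986.
\bibitem{Sa1} A. Salch, \emph{Computation of the classifying ring of formal modules}, arXiv:1511.03784.
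\bibitem{Sa2} A. Salch, \emph{Structure and cohomology of moduli of formal modules}, arXiv:1005.0119.
\end{thebibliography}
\end{document}
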